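\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,times,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left[#1\right]}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[The optimal modulus of continuity and its loss]{On the optimal modulus of continuity, and its loss, for super-critical drift-diffusion equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal modulus of continuity for the two-dimensional drift-diffusion equation with a time-independent divergence-free drift in $L^p$, $1\le p<2$. It is $1/|\log r|$, the square of the modulus found by Silvestre, Vicol, and Zlato\v{s}. It holds locally and needs no smoothness of the data. We also show that a drift $u_0(x)+tu_1(x)$, with $u_0,u_1\in L^p$ for all $p<2$, can make a solution discontinuous in finite time, whereas the optimal modulus survives if $u_1\in L^2$.
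\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of solutions to planar diffusion equations with a supercritical divergence-free drift. We find the best possible modulus of continuity when the drift does not depend on time. We also prove that an affine dependence on time is already enough to destroy continuity.

The equation is
\begin{align}
&\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=0, \label{evo}\\
&\theta(0,\cdot)=\theta_0, \label{IC}
\end{align}
with $x\in\RR^2$ and $\dv u=0$. If $\theta$ solves \eqref{evo}, then $\theta(\lambda^2t,\lambda x)$ solves it with the drift $\lambda u(\lambda^2t,\lambda x)$. Hence $L^2$ is a critical space for the drift, and $L^p$ is supercritical for $p<2$. For drifts in the critical space $L^\infty(BMO^{-1})$, which contains $L^\infty(L^2)$, solutions are H\"older continuous \cite{FV,SSSZ}.

The supercritical case was studied by Silvestre, Vicol, and Zlato\v{s} \cite{SVZ}, who proved two contrasting results about \eqref{evo}. If $p<2$, a bound on $\|\sup_t|u|\|_{L^p}$ gives no modulus of continuity \cite[Theorem 1.3]{SVZ}. Their drift collapses to a point in a self-similar way, and its time derivative is unbounded even in $L^1$. On the other hand, suppose that $u$ is time-independent and that $\|u\|_{L^1_{\rm loc}}=\sup_x\|u\|_{L^1(B_1(x))}$ is finite. Then there is a solution with the modulus
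\begin{equation}\label{e:old}
\frac{C(1+\|u\|_{L^1_{\rm loc}})\|\theta_0\|_{C^2\cap W^{4,1}}(1+t^{-1})}{\sqrt{-\log r}}
\end{equation}
\cite[Theorem 1.4]{SVZ}. For stationary solutions in $B_1$, Seregin, Silvestre, \v{S}ver\'ak, and Zlato\v{s} \cite{SSSZ} had earlier obtained the modulus $C(1+\|u\|_{L^1})^{1/2}\|\theta\|_{L^\infty}/\sqrt{-\log r}$.

Later, Wu \cite{Wu} showed that in dimensions $d\ge3$ continuity fails even for time-independent drifts in $L^p$, $p<d$. Albritton and Dong \cite{AD} gave sharp conditions for local boundedness and for a Harnack inequality at a single scale. Logarithmic moduli are also known for planar degenerate elliptic equations \cite{OZ}. To our knowledge, neither of the two results above from \cite{SVZ} has been improved for planar drifts in $L^p$, $p<2$.

We turn to our results. Following \cite{SVZ}, a \emph{modulus of continuity} is a continuous non-decreasing function $\rho$ with $\rho(0)=0$. A solution \emph{satisfies} $\rho$ at time $t$ if $|\theta(t,x)-\theta(t,y)|\le\rho(|x-y|)$ for all $x,y$, and \emph{breaks} it otherwise. The first theorem shows that no smoothness in time with values in $L^p$, $p<2$, can replace time-independence.

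\begin{theorem}[\bf Loss of continuity: drifts affine in time]\label{t:1}
Let $p\in[1,2)$. There are $T\in(0,1)$ and $\theta_0\in C_c^\infty(\RR^2)$ with $\|\theta_0\|_{C^2}\le1$ for which the following holds. Given any modulus of continuity $\rho$, there are divergence-free $u_0,u_1\in C_c^\infty(\RR^2)$ with $\|u_0\|_{L^p}+\|u_1\|_{L^p}\le1$ such that the solution of \eqref{evo}--\eqref{IC} with
\[
u(t,x)=u_0(x)+t\,u_1(x)
\]
breaks $\rho$ before time $T$. Moreover, there is a single pair $u_0,u_1\in\bigcap_{1\le q<2}L^q$, smooth away from the origin, for which a bounded limit of such solutions is a distributional solution that is discontinuous at $(T,0)$.
\end{theorem}

In the positive direction, we remove the square root from \eqref{e:old}, as well as all smoothness of the data. We also allow as much time dependence as Theorem \ref{t:1} leaves room for on the scale of the spaces $L^p(\RR^2)$.

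\begin{theorem}[\bf The optimal modulus of continuity]\label{t:2}
Let $T\in(0,\infty]$ and let $u$ be divergence-free, with
\[
\mathcal A=1+\sup_{0<t<T}\|u(t,\cdot)\|_{L^1_{\rm loc}}+\|\partial_tu\|_{L^2((0,T)\times\RR^2)}<\infty .
\]
For each $\theta_0\in L^2(\RR^2)$, the problem \eqref{evo}--\eqref{IC} has a distributional solution which is continuous for $t>0$ and at each time $t\in(0,T)$ satisfies the modulus
\begin{equation}\label{e:MOC}
\rho_t(r)=\frac{C\mathcal A\,\|\theta_0\|_{L^2}(1+t^{-1})}{-\log r},\qquad r\in(0,1/2),
\end{equation}
with $C$ universal.
\end{theorem}

For a time-independent drift, $\mathcal A=1+\|u\|_{L^1_{\rm loc}}$, exactly as in \eqref{e:old}. The theorem also applies to $u_0+tu_1$ with $u_0\in L^1$ and $u_1\in L^2$. By Theorem \ref{t:1}, the exponent $2$ cannot be lowered here.

The proof of \eqref{e:old} starts from a bound on $\partial_t\theta$ at time zero, so it is global in nature. We obtain the regularity in time from the equation itself, and this leads to a local estimate. It involves only the stream function $\psi$, defined by $u=\nabla^\perp\psi$ with $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$. On each disc $B$, the Sobolev--Poincar\'e inequality gives
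\begin{equation}\label{e:SP}
\inf_{c\in\RR}\|\psi-c\|_{L^2(B)}\le C\|u\|_{L^1(B)},
\end{equation}
so a bound on $\psi$ in $L^2$ is weaker than a bound on $u$ in $L^1$. Let $Q_R=(-R^2,0)\times B_R$.

\begin{theorem}[\bf Local estimates: time-independent drifts]\label{t:3}
Let $u=\nabla^\perp\psi$ be smooth and time-independent, and let $\theta$ be a smooth solution of \eqref{evo} in $\overline{Q_1}$. For each integer $m\ge0$ there is a constant $C_m$ such that, with
\[
K_m=C_m(1+\|\psi\|_{L^2(B_1)})^{C_m}\|\theta\|_{L^2(Q_1)},
\]
the function $\partial_t^m\theta$ is bounded by $K_m$ in $Q_{1/2}$ and satisfies there the spatial modulus $K_m/(-\log r)$ for $r\in(0,1/2)$. If $\theta$ is stationary, then also
\begin{equation}\label{e:stat}
\osc_{B_r}\theta\le\frac{C(1+\|u\|_{L^1(B_1)})\|\theta\|_{L^\infty(B_1)}}{-\log r},\qquad r\in(0,1/2).
\end{equation}
\end{theorem}

For $\|\theta\|_{L^\infty}=1$, the bound \eqref{e:stat} is the square of the one in \cite{SSSZ}. Our last result says that no further gain is possible. A single drift, which lies in $L^p$ for every $p<2$, attains the modulus at all small scales and all positive times.

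\begin{theorem}[\bf Sharpness]\label{t:4}
{\rm(i)} There is a compactly supported, time-independent, divergence-free $u$ with
\[
|u(x)|\le C|x|^{-1}(1+|\log|x||)^{3/2}
\]
and the following property. Let $\theta_0\in C_c^\infty(\RR^2)\setminus\{0\}$ be odd in $x_2$ and non-negative for $x_2>0$. Then for each $t>0$ there is $c_t>0$ such that the solution constructed in Theorem \ref{t:2} satisfies
\[
\theta(t,(0,r))-\theta(t,(0,0))\ge\frac{c_t}{-\log r}\qquad\text{for all }r\in(0,1/2).
\]
{\rm(ii)} For all $A\ge1$ and $r\in(0,1/2)$, there are a smooth divergence-free $u$ with $\|u\|_{L^1(B_1)}\le CA$ and a smooth stationary solution in $B_1$ with $|\theta|\le1$ and $\osc_{B_r}\theta\ge c\min\{1,A/(-\log r)\}$. Here $C,c>0$ are universal.
\end{theorem}

As in \cite{SVZ}, solutions for non-smooth drifts are obtained by approximation, and we make no claim about other distributional solutions. The dependence on the norm of the drift is shown to be optimal only in \eqref{e:stat}.

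Several ingredients are borrowed. Combining the Dirichlet integral with a maximum principle on circles is Lebesgue's idea \cite{Leb}. It was applied to \eqref{evo} in \cite{SSSZ}, and on time slices in \cite{SVZ}. The gain of a square comes from applying it to a truncation of $\theta$, whose energy is linear in the height of the truncation, as in Boccardo and Gallou\"et \cite{BG}. The choice of good circles in Lemma \ref{l:cacc} follows \cite{Kon,BS,AD}. Both examples use the odd symmetry from \cite{SVZ}. The one in Theorem \ref{t:1} rests on the enhancement of diffusion by shear flows \cite{Tay,FP}, which we quantify by oscillating test functions and an integration by parts in time, in the spirit of \cite{DMS}.

We prove Theorem \ref{t:1} in Section \ref{s:affine}, Theorems \ref{t:2} and \ref{t:3} in Section \ref{s:modulus}, and Theorem \ref{t:4} in Section \ref{s:sharp}. Throughout, $\eta_\eps$ is a standard radial mollifier supported in $B_\eps$, and we often write \eqref{evo} as
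\begin{equation}\label{e:div}
\partial_t\theta=\dv(\nabla\theta+\psi\nabla^\perp\theta).
\end{equation}
Let $\ell\in\RR$, and let $\phi\ge0$ be Lipschitz and compactly supported in $x$. Testing \eqref{e:div} with $\phi^2(\theta-\ell)$ and using Young's inequality, we get
\begin{equation}\label{e:energy}
\frac{d}{dt}\int\phi^2(\theta-\ell)^2\dd x+\int\phi^2|\nabla\theta|^2\dd x\le\int(\theta-\ell)^2\Big(2\phi|\partial_t\phi|+4(1+\psi^2)|\nabla\phi|^2\Big)\dd x .
\end{equation}

\section{Finite time blow-up for drifts affine in time}\label{s:affine}

We first describe the mechanism informally. The drift lives on a chain of \emph{reservoirs} shrinking to the origin, and on its mirror image. A strong and rapidly oscillating shear conducts heat very well along its streamlines. Each reservoir carries two steady shears, so it conducts well in all directions. Consecutive reservoirs are joined by thin \emph{gates}, which carry a shear whose amplitude is affine in time and in position. A gate is closed while this amplitude vanishes somewhere inside it. The gates open in succession, and each reservoir heats the next one before it has had time to cool. Only the gates depend on time, and they are so thin that they cost almost nothing in $L^p$ when $p<2$.

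\subsection{Construction of the drift}

We will choose a large integer $N$, and then an integer $k_0$ that is large depending on $N$ and $p$. The constants $C,c>0$ in this section do not depend on $k$, $k_0$, or $N$. Let
\[
r_k=(k!)^{-2},\qquad g_k=e^{-k^2},\qquad \tau_k=k^{-56}r_k^2,\qquad \nu_k=k^{-200},\qquad n_k=k^N .
\]
Define $t_k$ for $k\ge k_0-2$ by $t_{k_0}=0$ and $t_{k+1}=t_k+\tau_k$, and let $T=\lim t_k<1$. We write $J_k=[t_k,t_{k+1}]$, and $J_k'$ for the middle third of $J_k$.

Cut the half-line $s\ge0$ into consecutive intervals
\[
G^-_{k_0-1},\ G^+_{k_0-1},\ I_{k_0},\ G^-_{k_0},\ G^+_{k_0},\ I_{k_0+1},\ \dots
\]
of lengths $|G_k^\pm|=k^{40}+4$ and $|I_k|=\log(r_k/g_{k-1})+\log(r_k/g_k)\le2k^2$. Put $G_k=G_k^-\cup G_k^+$. Let $L$ be the continuous function that equals $\log g_k$ on $G_k$, and that on $I_k$ rises with slope $1$ to $\log r_k$ and then falls with slope $-1$. Extend $L$ as a constant to $s<0$, and let $\log w$ be a mollification of $L$ at unit scale. Then $|w'|\le w$, and $w$ is comparable to $e^L$.

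We use the coordinates $\xi=(s,\sigma)\in(0,\infty)\times(-2,2)$ given by
\[
x=\Big(\sigma w(s),\ \int_s^\infty w(s')\dd s'\Big).
\]
They parametrize a horn in $\{x_2>0\}$ with its tip at the origin, and we identify sets and functions in the two variables. The differential of this map is $w$ times a bounded matrix of determinant one. Hence
\begin{equation}\label{e:coords}
\dd x=w^2\dd\xi,\qquad c|\nabla_\xi f|\le w|\nabla_xf|\le C|\nabla_\xi f|,\qquad \nabla_x^\perp f\cdot\nabla_xg\dd x=(f_sg_\sigma-f_\sigma g_s)\dd\xi .
\end{equation}
In particular, the Dirichlet integrals in $x$ and in $\xi$ are comparable.

The \emph{blocks} of index $k$ are the reservoir $R_k=I_k\times(-1,1)$ and the two gates $G_k^\pm\times(-1,1)$. The area of $R_k$ in the $x$ variable, denoted $|R_k|$, is comparable to $r_k^2$. The \emph{core} of a block consists of its points at $\xi$-distance at least $\nu_k$ from its boundary. On each block take a smooth compactly supported $\chi$, equal to $1$ on the core, with $0\le\chi\le1$ and $|\nabla_\xi\chi|\le C/\nu_k$. We define
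\begin{equation}\label{e:psi}
\psi=\begin{cases}
\chi\,\big(\nu_k^{-6}\sin(n_ks)+\nu_k^{-3}\sin(n_k^2\sigma)\big)&\text{on }R_k,\\
\chi\,a_k^\pm(t,s)\sin(n_k\sigma)&\text{on }G_k^\pm\times(-1,1),
\end{cases}
\end{equation}
where
\[
a_k^\pm(t,s)=k^{20}\big(s-\gamma_k^\pm(t)\big),\qquad \gamma_k^\pm(t)=\min G_k^\pm+2+k^{40}\,\frac{t-t_{k\pm1}}{\tau_{k-1}} .
\]
We set $\psi=0$ on the rest of the upper half-plane and extend it to be odd in $x_2$. Since $\tau_k$ decreases and $\tau_k/\tau_{k-1}\ge ck^{-4}$, the gates have two properties:
\begin{align}
&\text{for }t\in J_{k\pm1},\text{ the point }\gamma_k^\pm(t)\text{ is in }G_k^\pm,\text{ at distance at least $2$ from its ends;}\label{e:closed}\\
&\text{for }t\in J_k',\text{ we have } ck^{56}\le|a_k^\pm|\le Ck^{60}\text{ on }G_k^\pm.\label{e:open}
\end{align}
Indeed, for $t\in J_k'$ the point $\gamma_k^\pm(t)$ is at distance at least $k^{40}\tau_k/(3\tau_{k-1})-2\ge ck^{36}$ from $G_k^\pm$.

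The function $\psi$ is affine in $t$, so $\nabla^\perp\psi=u_0+tu_1$. By \eqref{e:coords}, for $1\le q<2$ and some $C_N$ depending only on $N$,
\begin{equation}\label{e:norm}
\|u_0\|_{L^q}^q+\|u_1\|_{L^q}^q\le\sum_{k\ge k_0-1}k^{C_N}\big(r_k^{2-q}+\tau_k^{-q}g_k^{2-q}\big)<\infty .
\end{equation}
For large $k_0$ this gives $\|u_0\|_{L^p}+\|u_1\|_{L^p}\le1$. Let $u^M=u_0^M+tu_1^M$ be the drift obtained by keeping only the blocks of index at most $M$, together with their mirror images. The fields $u_i^M$ are smooth and compactly supported. They obey the same bounds as $u_i$ and converge to $u_i$ in $L^q$.

\subsection{One step of the cascade}

Fix $k$ with $k_0\le k<M$, and let $\theta$ be a smooth solution with drift $u^M$ and $|\theta|\le1$. Let
\[
U_k=R_k\cup R_{k+1},\qquad \Omega_k=(I_k\cup G_k\cup I_{k+1})\times(-1,1).
\]
During $J_k$, the set $\Omega_k$ lies between two closed gates.

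\begin{lemma}[\bf Insulation]\label{l:ins}
If $t\le t'$ are in $J_k$ and $|\ell|\le1$, then
\[
\int_{U_k}(\theta(t')-\ell)^2\dd x+\int_t^{t'}\!\!\int_{\Omega_k}|\nabla\theta|^2\dd x\dd t''\le\int_{U_k}(\theta(t)-\ell)^2\dd x+Ck^{-8}r_k^2 .
\]
\end{lemma}

\begin{proof}
Let $\Phi(y)=\min\{y_+,1\}$. We use \eqref{e:energy} with
\[
\phi=\Phi\big(s-\gamma_{k-1}^+(t)\big)\,\Phi\big(\gamma_{k+1}^-(t)-s\big)\,\Phi\big(1+k^8(1-|\sigma|)\big).
\]
By \eqref{e:closed}, $\phi=1$ on $\Omega_k$. Where the last factor varies we have $\psi=0$, and where one of the first two varies we have $|\psi|\le Ck^{20}$. The support of $\phi$ has length at most $Ck^{40}$ in $s$. Therefore
\[
\int(1+\psi^2)|\nabla\phi|^2\dd x\le C(k^{40}k^8+k^{40})\le Ck^{48},
\]
and the integral of this quantity over $J_k$ is at most $Ck^{-8}r_k^2$. Each of $\gamma_{k-1}^+$ and $\gamma_{k+1}^-$ moves by at most $Ck^{40}$ during $J_k$, so $\int_{J_k}\int|\partial_t\phi|\dd x\dd t\le Ck^{40}g_{k-1}^2$. Finally, the part of the support of $\phi$ outside $U_k$ has area at most $Ck^{-8}r_k^2+Ck^{40}g_{k-1}^2$. Since $k^{40}g_{k-1}^2\le k^{-8}r_k^2$, the lemma follows.
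\end{proof}

For a function $f$ of time, write $\av f=\big(|J_k'|^{-1}\int_{J_k'}|f|^2\dd t\big)^{1/2}$. Let $D(t)=\|\nabla\theta(t)\|_{L^2(\Omega_k)}$. Lemma \ref{l:ins} gives
\begin{equation}\label{e:D}
\av D\le C(r_k^2/\tau_k)^{1/2}=Ck^{28}.
\end{equation}
We now show that the averages of the gradient of $\theta$ are much smaller than this. In the rest of this subsection, norms are taken in the variable $\xi$ unless stated otherwise.

\begin{lemma}[\bf Conduction]\label{l:cond}
The following holds if $N$ is large enough. Let $j(\xi)$ be smooth and supported in the core of one of the four blocks in $\Omega_k$, with $\|j\|_{C^2}\le k^{1000}$.

{\rm(i)} If the block is a reservoir and the support of $j$ has diameter at most $1$, then
\[
\av{\int j\,\nabla_\xi\theta\dd\xi}\le Ck^{-572}\|j\|_{L^2}+k^{-400}.
\]

{\rm(ii)} If the block is a gate, then
\[
\av{\int j\,\theta_s\dd\xi}\le Ck^{-28}\|j\|_{L^2}+k^{-400}.
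\]
\end{lemma}

\begin{proof}
Let $n$ and $\nu$ be the parameters of the block. The letter $P$ stands for quantities bounded by $k^C$, with $C$ independent of $N$. On the support of $j$ and for $t\in J_k'$, we have $|\psi|\le P$, and $w$ is comparable to a constant $w_*\le Cr_k$. By \eqref{e:div} and \eqref{e:coords}, any smooth $\zeta(t,\xi)$ supported in the core satisfies
\begin{equation}\label{e:weak}
\frac d{dt}\int\zeta\theta\dd x=\int\zeta_t\theta\dd x-\int\nabla\zeta\cdot\nabla\theta\dd x-\int\psi(\theta_s\zeta_\sigma-\theta_\sigma\zeta_s)\dd\xi .
\end{equation}
Let $f(t)=\int j\theta_s\dd\xi$. The stream function contains a term $a\sin(m\sigma)$, with $(a,m)=(a_k^\pm,n)$ in a gate and $(a,m)=(\nu^{-3},n^2)$ in a reservoir. We take
\[
\zeta=\frac{2j}{ma}\cos(m\sigma),\qquad b(t)=\int\zeta\theta\dd x .
\]
By \eqref{e:open},
\[
|\zeta|+|\zeta_s|+\Big|\zeta_\sigma+\frac{2j}a\sin(m\sigma)\Big|\le\frac Pm .
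\]
Thus $a\sin(m\sigma)$ contributes to the right-hand side of \eqref{e:weak} the amount
\[
\int2j\sin^2(m\sigma)\theta_s\dd\xi=f-\int j\cos(2m\sigma)\theta_s\dd\xi,
\]
up to an error at most $PD/n$. The last integral is also bounded by $PD/n$. To see this, apply the identity $\int q_\sigma\theta_s\dd\xi=\int q_s\theta_\sigma\dd\xi$ to $q=j\sin(2m\sigma)/(2m)$.

The diffusion term in \eqref{e:weak} is bounded by $(C\|j/a\|_{L^2}+P/n)D$. The term with $\zeta_t$ vanishes in a reservoir, and in a gate it is at most $Pg_k^2/(n\tau_k)\le P/n$. In a reservoir there is also the shear $\psi^\flat=\nu^{-6}\sin(ns)$. After an integration by parts, its contribution has size
\[
\Big|\int\zeta\,\psi^\flat_s\,\theta_\sigma\dd\xi\Big|\le\frac{Pn}{n^2}D .
\]
Using \eqref{e:D}, we conclude that
\begin{equation}\label{e:fbe}
f=b'+e,\qquad |b|\le Pw_*^2/n,\qquad \av e\le C\kappa\|j\|_{L^2}\av D+P/n,
\end{equation}
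where $\kappa=k^{-56}$ in a gate and $\kappa=\nu^3$ in a reservoir.

In a reservoir we treat $f=\int j\theta_\sigma\dd\xi$ in the same way, with the roles of $s$ and $\sigma$ exchanged and with $(a,m)=(\nu^{-6},n)$. The remaining shear is now bounded by $\nu^{-3}$, so its contribution is at most
\[
C\nu^{-3}\|\nabla_\xi\zeta\|_{L^2}D\le(C\nu^3\|j\|_{L^2}+P/n)D .
\]
Hence \eqref{e:fbe} holds again, after a change of the sign of $b$.

In each case $f=-\int w^{-2}(\partial j)\,\theta\dd x$, where $\partial$ is $\partial_s$ or $\partial_\sigma$. So $|f|\le P$, and \eqref{e:weak} with the test function $w^{-2}\partial j$ gives $|f'|\le Pw_*^{-2}D$. We multiply $f=b'+e$ by $f$ and integrate by parts over $J_k'$, obtaining
\[
\av f^2\le\frac{2\sup|fb|}{|J_k'|}+\av{f'}\av b+\av f\av e\le\frac Pn+\av f\av e .
\]
Here we used $w_*^2\le Ck^{56}\tau_k$. Therefore $\av f\le C\kappa k^{28}\|j\|_{L^2}+Pn^{-1/2}$. Since the exponent in $P$ does not depend on $N$, we can fix $N$ so that $Pn^{-1/2}\le\frac12k^{-400}$.
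\end{proof}

\begin{lemma}[\bf Equilibration]\label{l:eq}
There are $t^*\in J_k'$ and $\ell\in[-1,1]$ such that
\[
\int_{U_k}(\theta(t^*)-\ell)^2\dd x\le Ck^{-8}r_k^2 .
\]
\end{lemma}

\begin{proof}
Let $i\in\{k,k+1\}$ and $\nu=\nu_i$. Let $R_i^\circ$ be the rectangle of points of $R_i$ at distance at least $2\nu$ from its boundary. Let $\theta^\nu=\theta*\eta_\nu$ be the mollification in $\xi$, and let $\bar\theta_i(t)\in[-1,1]$ be its value at the center of $R_i$.

Lemma \ref{l:cond}(i), with $j$ a translate of $\eta_\nu$, gives $\av{\nabla_\xi\theta^\nu(\cdot,\xi)}\le Ck^{-372}$ for each $\xi\in R_i^\circ$. Since $|I_i|\le Ck^2$, integration along segments yields
\[
\av{\|\theta^\nu-\bar\theta_i\|_{L^2(R_i^\circ)}}\le Ck^{-369}.
\]
Also $\|\theta-\theta^\nu\|_{L^2(R_i^\circ)}\le C\nu D$, and $R_i\setminus R_i^\circ$ has $\xi$-measure at most $Ck^2\nu$. It follows that
\begin{equation}\label{e:res}
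\av{\|\theta-\bar\theta_i\|_{L^2(R_i)}}\le Ck^{-99}.
\end{equation}

To compare the two reservoirs, let $j=\lambda(s)\beta(\sigma)$. Here $\beta\in C_c^\infty(-\frac12,\frac12)$ is a fixed function with integral $1$. The function $\lambda$ is a smooth cutoff, equal to $1$ on $G_k$ and supported in its $k^{-100}$-neighborhood, with $|\lambda^{(l)}|\le Ck^{100l}$ for $l=0,1,2$. We have $\int j\theta_s\dd\xi=-\int\lambda'\beta\theta\dd\xi$ and $\|\lambda'\|_{L^2}\le Ck^{50}$. So \eqref{e:res} implies
\[
\av{\int j\theta_s\dd\xi-(\bar\theta_{k+1}-\bar\theta_k)}\le Ck^{-49}.
\]
Using cutoffs in $s$ at scale $\nu_k$, write $j=j_-+j_++j_0$. The functions $j_\pm$ are admissible in Lemma \ref{l:cond}(ii) for the two gates and have $\|j_\pm\|_{L^2}\le Ck^{20}$, while $\|j_0\|_{L^2}\le Ck^{-50}$. That lemma and \eqref{e:D} give
\[
\av{\int j\theta_s\dd\xi}\le Ck^{-28}k^{20}+Ck^{-50}k^{28}\le Ck^{-8}.
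\]
Thus $\av{\bar\theta_{k+1}-\bar\theta_k}\le Ck^{-8}$. Together with \eqref{e:res} and $w\le Cr_k$ on $U_k$, this shows that the mean of $\int_{U_k}(\theta-\bar\theta_k)^2\dd x$ over $J_k'$ is at most $Ck^{-16}r_k^2$. We pick a time $t^*$ at which the mean is not exceeded, and set $\ell=\bar\theta_k(t^*)$.
\end{proof}

\subsection{The proof of Theorem \ref{t:1}}

Take $\theta_0\in C_c^\infty$ odd in $x_2$, with $|\theta_0|\le1$ and $\theta_0=1$ on $R_{k_0}$. The normalization in $C^2$ is achieved at the end by multiplying by a constant. The solution $\theta=\theta^M$ with drift $u^M$ is odd in $x_2$ and satisfies $|\theta|\le1$.

Let $\ell_{k_0}=1$. For $k_0\le k<M$, let $t_k^*$ and $\ell_{k+1}$ be the time and the constant from Lemma \ref{l:eq}. We apply Lemma \ref{l:ins} on $[t_k^*,t_{k+1}]$ and use $r_{k+1}^2=(k+1)^{-4}r_k^2$. After shifting the index, we obtain
\begin{equation}\label{e:ind}
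\int_{R_k}(\theta(t_k)-\ell_k)^2\dd x\le Ck^{-4}r_k^2,\qquad k_0\le k\le M,
\end{equation}
the case $k=k_0$ being trivial. No information from earlier steps was used, so the constants do not accumulate.

Next, Lemma \ref{l:ins} on $[t_k,t_k^*]$ and \eqref{e:ind} give
\[
\int_{U_k}(\theta(t_k^*)-\ell_k)^2\dd x\le Ck^{-4}r_k^2+4|R_{k+1}|+Ck^{-8}r_k^2\le Ck^{-4}r_k^2 .
\]
Comparing this with Lemma \ref{l:eq}, we find $|\ell_{k+1}-\ell_k|\le Ck^{-2}$. Hence $\ell_k\ge1-C/k_0$. If $k_0$ is large, \eqref{e:ind} then implies
\begin{equation}\label{e:hot}
\frac1{|R_k|}\int_{R_k}\theta^M(t_k,x)\dd x\ge\frac12,\qquad k_0\le k\le M .
\end{equation}
We have $\theta^M(t,0)=0$, and the sets $R_k$ shrink to the origin. So any given modulus is broken at the time $t_M<T$ once $M$ is large.

Finally, a subsequence of $\theta^M$ converges weakly-$*$ in $L^\infty$. By interior parabolic estimates, it also converges locally uniformly away from $x=0$. Since $u^M\to u$ in $L^1_{\rm loc}$, the limit is a distributional solution with drift $u_0+tu_1$. It is odd in $x_2$ and satisfies \eqref{e:hot} for every $k\ge k_0$, so it is discontinuous at $(T,0)$. \qed

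\section{The optimal modulus of continuity}\label{s:modulus}

In this section drifts and solutions are smooth, until the final approximation argument. We first bound $\partial_t\theta$ in $L^2$ without any regularity of the data. We then regard \eqref{evo} at each fixed time as an elliptic equation with right-hand side $-\partial_t\theta$.

\subsection{Energy estimates for the time derivative}

The next lemma says that $\partial_t\theta$ can be large only if it oscillates in space, in which case diffusion will damp it.

\begin{lemma}[\bf Interpolation]\label{l:int}
Let $\theta$ solve \eqref{evo}, let $v=\partial_t\theta$, and let $\eps\in(0,1]$. Let $E\subseteq\RR^2$ be open, with $\eps$-neighborhood $E_\eps$. Suppose that at a given time $1+\inf_c\|\psi-c\|_{L^2(B_\eps(x))}\le\Lambda$ for all $x\in E$. Then at that time
\[
\|v\|_{L^2(E)}\le\eps\|\nabla v\|_{L^2(E_\eps)}+C\Lambda\eps^{-2}\|\nabla\theta\|_{L^2(E_\eps)} .
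\]
\end{lemma}

\begin{proof}
We have $\|v-v*\eta_\eps\|_{L^2(E)}\le\eps\|\nabla v\|_{L^2(E_\eps)}$. Equation \eqref{e:div} is unchanged when a constant is subtracted from $\psi$. Hence
\[
|v*\eta_\eps(x)|\le C\eps^{-3}\inf_c\int_{B_\eps(x)}(1+|\psi-c|)|\nabla\theta|\le C\Lambda\eps^{-3}\|\nabla\theta\|_{L^2(B_\eps(x))}.
\]
It remains to square this and integrate over $E$.
\end{proof}

We recall Nash's estimate \cite{Nash} (see also \cite{SSSZ} and \cite[Section 6]{SVZ}). For a smooth bounded divergence-free drift, possibly time-dependent, the solution of \eqref{evo}--\eqref{IC} satisfies
\begin{equation}\label{e:nash}
\|\theta(t)\|_{L^\infty}\le Ct^{-1/2}\|\theta_0\|_{L^2}
\end{equation}
with $C$ universal.

\begin{lemma}[\bf Global bound]\label{l:glob}
In the setting of Theorem \ref{t:2}, assume that $u$ is smooth with all derivatives bounded, and that $\theta_0$ is in every Sobolev space $H^l$. Then
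\[
\|\partial_t\theta(t)\|_{L^2}\le C\mathcal A\,t^{-3/2}\|\theta_0\|_{L^2}\qquad\text{for }t\in(0,T),\ t\le1 .
\]
\end{lemma}

\begin{proof}
The function $v=\partial_t\theta$ solves $\partial_tv+u\cdot\nabla v-\Delta v=-\dv(\theta\,\partial_tu)$. Therefore
\[
\frac d{dt}\|v\|_{L^2}^2\le-\|\nabla v\|_{L^2}^2+\|\theta\|_{L^\infty}^2\|\partial_tu\|_{L^2}^2 .
\]
By \eqref{e:SP}, Lemma \ref{l:int} applies with $E=\RR^2$ and $\Lambda=C\mathcal A$. Choosing $\eps^2=t/6$, we get
\[
3t^2\|v\|_{L^2}^2\le t^3\|\nabla v\|_{L^2}^2+C\mathcal A^2\|\nabla\theta\|_{L^2}^2 .
\]
These two inequalities and \eqref{e:nash} give
\[
\frac d{dt}\big(t^3\|v\|_{L^2}^2\big)\le C\mathcal A^2\|\nabla\theta\|_{L^2}^2+C\|\theta_0\|_{L^2}^2\|\partial_tu\|_{L^2}^2 .
\]
We integrate from $0$ and use the energy inequality $2\int_0^t\|\nabla\theta\|_{L^2}^2\le\|\theta_0\|_{L^2}^2$.
\end{proof}

\begin{lemma}[\bf Local bounds]\label{l:cacc}
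In the setting of Theorem \ref{t:3}, let $\Lambda=1+\|\psi\|_{L^2(B_1)}$. For $1/2\le r<R\le1$,
\begin{align}
\|\nabla\theta\|_{L^2(Q_r)}&\le C\Lambda^2(R-r)^{-3}\|\theta\|_{L^2(Q_R)},\label{e:cacc}\\
\|\partial_t\theta\|_{L^2(Q_r)}&\le C\Lambda^7(R-r)^{-9}\|\theta\|_{L^2(Q_R)}.\label{e:time}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta=R-r$. By Chebyshev's inequality, there is a set $S\subseteq(r,R)$ with $|S|\ge\delta/2$ such that $\int_{\partial B_s}(1+\psi^2)\le C\Lambda^2/\delta$ for $s\in S$. Let $\zeta(x)=|S\cap(|x|,R)|/|S|$. Let $\chi(t)$ be a cutoff which vanishes at $-R^2$, equals $1$ for $t\ge-r^2$, and has $|\chi'|\le C/\delta$. Put $\phi=\chi\zeta^2$. For $s\in[1/2,1]$ we have $\max_{\partial B_s}\theta^2\le C\int_{\partial B_s}(\theta^2+|\theta||\nabla\theta|)$. Consequently,
\begin{align*}
4\int(1+\psi^2)|\nabla\phi|^2\theta^2&\le C\Lambda^2\delta^{-3}\int\phi\,(\theta^2+|\theta||\nabla\theta|)\\
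&\le\frac12\int\phi^2|\nabla\theta|^2+C\Lambda^4\delta^{-6}\int_{B_R}\theta^2 .
\end{align*}
Now \eqref{e:cacc} follows from \eqref{e:energy} with $\ell=0$.

Since $u$ is time-independent, \eqref{e:cacc} also holds for $v=\partial_t\theta$. Let $R'=(r+R)/2$ and $r\le s<s'\le R'$. We use Lemma \ref{l:int} on $B_s$ with $\eps=c\Lambda^{-2}(s'-s)^3$ and $c$ small. We estimate $\nabla v$ on $Q_{(s+s')/2}$ by \eqref{e:cacc}. This gives
\[
\|v\|_{L^2(Q_s)}\le\frac12\|v\|_{L^2(Q_{s'})}+C\Lambda^5(s'-s)^{-6}\|\nabla\theta\|_{L^2(Q_{R'})}.
\]
Iterate this along radii $s_i\uparrow R'$ with $s_0=r$ and $s_{i+1}-s_i$ proportional to $(0.9)^i$. Since $\frac12(0.9)^{-6}<1$, we obtain $\|v\|_{L^2(Q_r)}\le C\Lambda^5\delta^{-6}\|\nabla\theta\|_{L^2(Q_{R'})}$. One more use of \eqref{e:cacc} proves \eqref{e:time}.
\end{proof}

\subsection{The oscillation on time slices}

Here $u=\nabla^\perp\psi$, and $\vartheta$ is a smooth solution of
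\begin{equation}\label{e:ell}
-\Delta\vartheta+u\cdot\nabla\vartheta=f\qquad\text{in }\overline{B_R}.
\end{equation}
The first lemma is Stampacchia's estimate \cite{Sta}. We include the proof to show that the constant is independent of $u$.

\begin{lemma}[\bf An approximate maximum principle]\label{l:max}
For $s\le R$ we have
\[
\sup_{B_s}\vartheta\le\sup_{\partial B_s}\vartheta+Cs\|f\|_{L^2(B_s)}
\]
with $C$ universal. The same holds for $-\vartheta$.
\end{lemma}

\begin{proof}
Write $F=\|f\|_{L^2(B_s)}$; we may assume $F>0$. For $\ell\ge\ell_0=\sup_{\partial B_s}\vartheta$, consider $g=(\vartheta-\ell)_+$ on $B_s$, and let $y(\ell)=\int g$ and $\mu=|\{g>0\}|$. Then $y'=-\mu$ almost everywhere. Testing \eqref{e:ell} with $g$ removes the drift and gives $\|\nabla g\|_{L^2}^2\le F\|g\|_{L^2}$. Also $\|g\|_{L^2}\le C\|\nabla g\|_{L^1}\le C\mu^{1/2}\|\nabla g\|_{L^2}$. Hence $\|g\|_{L^2}\le CF\mu$ and $y\le CF\mu^{3/2}$. It follows that $y(\ell_0)\le CFs^3$, and that $(y^{1/3})'\le-cF^{-2/3}$ while $y>0$. So $y$ vanishes at $\ell_0+CsF$.
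\end{proof}

\begin{proposition}[\bf Oscillation estimate]\label{p:osc}
For $r\le R/4$,
\[
\osc_{B_r}\vartheta\le\frac C{\log(R/r)}\Big(R\|f\|_{L^2}+R^{-2}\|\vartheta\|_{L^1}+R^{-1}\min\big\{\|u\vartheta\|_{L^1},\|\psi\nabla\vartheta\|_{L^1}\big\}\Big),
\]
where the norms are over $B_R$ and $C$ is universal.
\end{proposition}

\begin{proof}
By scaling we may take $R=1$. Let $X$ be the expression in parentheses. Let $a=\inf_{B_r}\vartheta$ and $\omega=\osc_{B_r}\vartheta$, and define
\[
h(\tau)=\min\{(\tau-a)_+,\omega\},\qquad H(\tau)=\int_0^\tau h(\tau')\dd\tau' .
\]
Then $0\le h\le\omega$ and $|H(\tau)|\le\omega|\tau|$. Take a non-negative $\phi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Testing \eqref{e:ell} with $\phi h(\vartheta)$, we obtain
\[
\int\phi\,|\nabla h(\vartheta)|^2=\int\phi f\,h(\vartheta)+\int H(\vartheta)\Delta\phi+\int H(\vartheta)\,u\cdot\nabla\phi .
\]
The last term also equals $-\int\psi\,h(\vartheta)\nabla^\perp\vartheta\cdot\nabla\phi$. Therefore
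\begin{equation}\label{e:trunc}
\int_{B_{1/2}}|\nabla h(\vartheta)|^2\le C\omega X .
\end{equation}

Let $C_0$ be the constant in Lemma \ref{l:max}. If $\omega\le4C_0\sqrt r\,\|f\|_{L^2}$, we are done because $\sqrt r\le C/\log(1/r)$. Otherwise that lemma shows that $h(\vartheta)$ has oscillation at least $\omega/2$ on each circle $\partial B_s$ with $r<s<\sqrt r$. On such a circle $\int_{\partial B_s}|\nabla h(\vartheta)|\ge\omega$. By the Cauchy--Schwarz inequality,
\[
\int_{B_{1/2}}|\nabla h(\vartheta)|^2\ge\int_r^{\sqrt r}\frac{\omega^2}{2\pi s}\dd s=\frac{\omega^2}{4\pi}\log\frac1r .
\]
We compare this with \eqref{e:trunc} and divide by $\omega$.
\end{proof}

\subsection{The proofs of Theorems \ref{t:2} and \ref{t:3}}

\begin{proof}[Proof of Theorem \ref{t:3}]
Every $\partial_t^l\theta$ solves \eqref{evo}. Repeated use of Lemma \ref{l:cacc} bounds $\partial_t^l\theta$ and $\nabla\partial_t^l\theta$ in $L^2(Q_{3/4})$, for $l\le m+2$, by a quantity of the form $K_m$. By the Sobolev inequality in time, $\partial_t^m\theta(t)$ and $\partial_t^{m+1}\theta(t)$ obey such a bound in $H^1(B_{3/4})$ for every $t\in(-1/4,0)$.

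For $x\in B_{1/2}$, apply Proposition \ref{p:osc} on $B_{1/4}(x)$ with $\vartheta=\partial_t^m\theta(t)$ and $f=-\partial_t^{m+1}\theta(t)$. Since $\|\psi\nabla\vartheta\|_{L^1}\le\|\psi\|_{L^2}\|\nabla\vartheta\|_{L^2}$, we get the stated modulus for $r\le1/16$. The case $r=1/16$ and the $L^2$ bound give the $L^\infty$ bound, which in turn covers $r>1/16$. Finally, \eqref{e:stat} is Proposition \ref{p:osc} with $f=0$ and $R=1$ when $r\le1/4$, and it is trivial when $r>1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Assume first that $u$ and $\theta_0$ are as in Lemma \ref{l:glob}, and let $t\le1$. We apply Proposition \ref{p:osc} on any disc of radius $R=\sqrt t$, with $\vartheta=\theta(t)$ and $f=-\partial_t\theta(t)$. By Lemma \ref{l:glob} and \eqref{e:nash}, the expression in parentheses is at most $C\mathcal At^{-1}\|\theta_0\|_{L^2}$. If $r\le t/4$, then $r\le R/4$ and $\log(R/r)\ge\frac12\log(1/r)$, so \eqref{e:MOC} follows. If $r>t/4$, then $\log(1/r)\le Ct^{-1/2}$, and \eqref{e:MOC} follows from \eqref{e:nash}. For $t>1$ we start from the time $t-1$, using $\|\theta(t-1)\|_{L^2}\le\|\theta_0\|_{L^2}$.

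In general, extend $u$ to be constant in time on each side of $(0,T)$, and mollify it in $(t,x)$ with a radial kernel. The resulting drifts $u_n$ have bounded derivatives, and $\mathcal A$ does not increase. Approximate $\theta_0$ in $L^2$ by functions in $C_c^\infty$, leaving it unchanged if it already belongs to $C_c^\infty$.

Locally uniformly in $t\in(0,T)$, the solutions $\theta_n$ are bounded, have a common spatial modulus, and are uniformly Lipschitz in time with values in $L^2$. They are therefore locally equicontinuous, and a subsequence converges locally uniformly to a function $\theta$ satisfying \eqref{e:MOC}. We can pass to the limit in the weak formulation of \eqref{evo}--\eqref{IC}, because $u_n\to u$ in $L^1_{\rm loc}$ and the bound \eqref{e:nash} is integrable at $t=0$.
\end{proof}

\section{Sharpness of the logarithmic modulus}\label{s:sharp}

Both parts of Theorem \ref{t:4} come from one explicit sub-solution. Fix $A\ge1$. For $x_2>0$ and $|x|\le2$, write $x=|x|(\sin y,\cos y)$ with $|y|<\pi/2$, and let
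\[
z=A+\log\frac1{|x|},\qquad \eps=\frac14\Big(\frac Az\Big)^{1/4},\qquad d=1+\eps-y^2 .
\]
We define
\[
\Theta=\frac Az\,d_+^4,\qquad \psi=-\frac{8yz}{d+\eps}\,\kappa\Big(\frac d\eps\Big)\,\mu(|x|).
\]
Here $\kappa$ and $\mu$ are smooth cutoffs, with $\kappa=1$ on $[0,\infty)$, $\kappa=0$ on $(-\infty,-\frac12]$, $\mu=1$ on $[0,1]$, and $\mu=0$ on $[2,\infty)$.

We have $z\ge0.3A$ and $\eps<1/2$. So $y^2\le7/4<(\pi/2)^2$ on the support of $\psi$, and $\psi$ extends to a function on $\RR^2$ that is odd in $x_2$ and smooth away from the origin. On its support $d+\eps\ge\eps/2$, whence $|\psi|+|\psi_z|+|\psi_y|\le Cz/\eps^2$. Thus $u=\nabla^\perp\psi$ satisfies
\begin{equation}\label{e:ubound}
|u(x)|\le CA|x|^{-1}(1+|\log|x||)^{3/2},
\end{equation}
and it is divergence-free in the sense of distributions on $\RR^2$. For $|x|\le1$ we have $\Theta\le3A/z\le3$, and
\begin{equation}\label{e:axis}
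\Theta(0,r)\ge\frac A{A+\log(1/r)},\qquad 0<r\le1 .
\end{equation}

\begin{lemma}[\bf A strict sub-solution]\label{l:sub}
There is $c_A>0$ such that $\Delta\Theta-u\cdot\nabla\Theta\ge c_A\sqrt\Theta$ on the set $\{\Theta>0\}\cap B_1$.
\end{lemma}

\begin{proof}
The coordinates $(z,y)$ are conformal and positively oriented, so
\[
|x|^2(\Delta\Theta-u\cdot\nabla\Theta)=\partial_z(\Theta_z-\psi\Theta_y)+\partial_y(\Theta_y+\psi\Theta_z).
\]
On the set in question both cutoffs equal $1$, and $\eps\le1/4$. Since $\eps'=-\eps/(4z)$, we have
\[
\Theta_z=-\frac{Ad^3(d+\eps)}{z^2},\qquad \Theta_y=-\frac{8Ayd^3}z .
\]
Hence $\Theta_y+\psi\Theta_z=0$, and
\[
\Theta_z-\psi\Theta_y=-A\Big(\frac{d^3(d+\eps)}{z^2}+\frac{64y^2d^3}{d+\eps}\Big).
\]
Both $d$ and $\eps$ decrease in $z$, so the first fraction decreases at a rate of at least $2d^4/z^3$. For the second, $d+\eps\le3/2$ and $|\eps'|\ge z^{-5/4}/16$ give
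\[
-\partial_z\frac{d^3}{d+\eps}=|\eps'|\,\frac{d^2(d+3\eps)}{(d+\eps)^2}\ge\frac{d^2}{24z^{5/4}} .
\]
As $z\ge1$ and $d^2+y^2\ge1/2$, we arrive at
\[
|x|^2(\Delta\Theta-u\cdot\nabla\Theta)\ge\frac{2Ad^2(d^2+y^2)}{z^3}\ge\frac{Ad^2}{z^3}.
\]
The lemma follows, because $\sqrt\Theta\le d^2$ and $z^3|x|^2$ is bounded on $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
(i) Take $A=1$. The mollified stream functions are odd in $x_2$, so the approximate solutions are odd in $x_2$ and non-negative for $x_2>0$. The same is then true of their limit $\theta$, and $\theta(t,0)=0$. Away from $x=0$ the drifts converge smoothly, so there $\theta$ is a classical solution with initial value $\theta_0$. By the strong maximum principle, $\theta>0$ whenever $t>0$ and $x_2>0$.

Fix $t_1>0$. For $\delta_0>0$ and $t\in[t_1/2,t_1]$, let
\[
\delta(t)=\delta_0+\tfrac14c_A^2(t_1-t)^2,\qquad W(t,x)=\Theta(x)-\delta(t).
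\]
Then $-\delta'\le c_A\sqrt\delta$. By Lemma \ref{l:sub}, $W$ is a sub-solution of \eqref{evo} in the region $\{W>0,\ |x|<1\}$. The closure of this region is a compact subset of $\{x_2>0\}$, since $\Theta\to0$ at the origin.

At each point of its parabolic boundary, either $W=0$, or the point lies in one of the sets
\[
\{t_1/2\}\times\{|x|\le1,\ \Theta\ge c_A^2t_1^2/16\},\qquad [t_1/2,t_1]\times\{|x|=1,\ y^2\le5/4\}.
\]
These are compact subsets of $\{t>0,\ x_2>0\}$ that do not depend on $\delta_0$. On them $\theta\ge3c'$ for some $c'>0$, while $W\le3$. The maximum principle yields $\theta(t_1,\cdot)\ge c'(\Theta-\delta_0)$ in the upper half of $B_1$. Letting $\delta_0\to0$ and using \eqref{e:axis}, we obtain the claim.

(ii) For large $N$, multiply $\psi$ by a smooth function of $z-N$ that equals $1$ for $z\le N$ and $0$ for $z\ge N+1$. The resulting drift is smooth and still satisfies \eqref{e:ubound}, so its $L^1$ norm is at most $CA$. Let $\theta$ be the stationary solution in $B_1$ with smooth boundary values that are odd in $x_2$ and lie between $\Theta$ and $3$ on the upper half-circle. Then $|\theta|\le3$, $\theta(0)=0$, and $\theta\ge0$ on the upper half-disc.

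On $\{\Theta>3A/N\}\cap B_1$ we have $z<N$, so the drift is unchanged there. Lemma \ref{l:sub} and the maximum principle give $\theta\ge\Theta-3A/N$ on the upper half-disc. By \eqref{e:axis}, for $N$ large,
\[
\osc_{B_r}\theta\ge\frac A{2(A+\log(1/r))} .
\]
Hence $\theta/3$ has the required properties.
\end{proof}

\end{document}
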